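# A short proof that the free energy of non-intersecting polymers is linear in the number of paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston and O'Connell proved that the limiting free energy of $k$ non-intersecting directed polymers in an i.i.d. environment exists, does not depend on the endpoints, and is $k$ times that of one polymer. We obtain all three statements from one upper bound and one lower bound, valid for every positive real slope. The proof uses only the classical ergodic theorems and does not assume the one-polymer case.

## 1. The theorem

Let $(w(z))_{z\in\mathbb Z^2}$ be i.i.d. real random variables with
$$
\mathbb E|w(0)|<\infty,\qquad G:=\mathbb E e^{w(0)}<\infty. \tag{H}
$$
These are the hypotheses of Johnston and O'Connell [JO], whose $\beta\omega(z)$ is our $w(z)$.

A *path* takes steps $(1,0)$ (east) or $(0,1)$ (north). Its *weight* $W(\pi)$ is the sum of $w$ over its vertices, excluding the first. For $k$-tuples $\mathbf x,\mathbf y$ of lattice points, put
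$$
L(\mathbf x,\mathbf y)=\log\sum_{\pi_1,\dots,\pi_k}e^{W(\pi_1)+\dots+W(\pi_k)},
$$
where the sum is over vertex-disjoint paths $\pi_i$ from $x_i$ to $y_i$, and $\log 0=-\infty$.

Call a tuple *rising* if its second coordinates strictly increase. Every "nice" tuple in the sense of [JO] is rising. Fix a real number $c>0$ and write $v_N=(N,\lfloor cN\rfloor)$.

**Theorem 1.** *Under* (H) *there is a finite constant $f_c$ such that, for every $k\ge1$ and all rising $k$-tuples $\mathbf x,\mathbf y$,*
$$
\frac1N L(\mathbf x,\mathbf y+v_N)\longrightarrow kf_c
\qquad\text{almost surely and in }L^1 .
$$

This contains the existence theorem [JO, Theorem 2.1] and the linearity theorem $f_c(k,\beta)=kf_c(\beta)$ [JO, Theorem 2.2]. The former also states a supremum formula for the limit. That formula needs a correction, which is proved in Section 3.3.

### Previous work

For $k=1$ the result is classical. See Martin [M] for last passage percolation, and Georgiou and Seppäläinen [GS, Theorem 3.1] for polymers with two-sided exponential moments. At zero temperature, Basu, Ganguly, Hammond and Hegde [BGHH] show that the correction to linearity has order $k^{5/3}N^{1/3}$. They assume curvature and tail estimates that are known for exactly solvable models.

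The only proof I know for general $k$ and general weights is the original one [JO, Sections 2.1 and 5.1–5.4]. It has five stages:

1. Prove a concatenation inequality for $k$-tuples of paths passing through nice tuples of points.
2. Apply Kingman's theorem to $k$ paths, at rational slopes and with special endpoints.
3. Compare different slopes and endpoints, using two chains of five partition functions each.
4. Deduce continuity in the slope and pass to irrational slopes.
5. Identify the limit by a separate construction, with about $M$ blocks of size $M$ in a system of size $M^2$.

### What is new

The contribution is a proof that removes stages 1–4. It makes two changes.

First, we shift the line of slope $c$ by a uniform random amount before rounding it to the lattice. The environment along the rounded line is then exactly stationary. No rational approximation or continuity in $c$ is needed.

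Second, we send the paths through disjoint boxes of a *fixed* size along this line. The resulting lower bound is an ordinary ergodic sum, and it matches the trivial upper bound as the box size grows. The $k$-path limit therefore does not have to be constructed before it is identified.

Both devices have precedents. Separating paths by disjoint boxes is the idea of stage 5 in [JO], and parallel chains of boxes are used for lower-tail estimates in [GS]. The random shift gives the standard skew product over a circle rotation that is used for ergodic averages along lattice lines; see for example [B].

This route also avoids a delicate point. Stage 3 [JO, Lemma 5.6] applies the strong law to sums of order $N$ weights along segments that move with $N$. For such arrays, almost sure convergence in general requires a finite variance [E], which (H) does not provide. Our error terms contain only a bounded number of weights.

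## 2. Proof of Theorem 1

We use the following classical result.

**Ergodic theorem** (Kingman [K]). *Let $T$ preserve a probability measure. Let $X_n$ be integrable, with $X_{m+n}\ge X_m+X_n\circ T^m$ and $\sup_n\mathbb EX_n/n<\infty$. Then $X_n/n$ converges a.s. and in $L^1$ to a $T$-invariant limit, whose mean is $\lim_n \mathbb EX_n/n=\sup_n\mathbb EX_n/n$.*

The additive case is Birkhoff's theorem. The map $T$ need not be ergodic.

Points are ordered coordinatewise, and distances are taken in the sup norm. For single points $x\le y$, the variable $L(x,y)$ is integrable, because it differs by a bounded amount from the maximum of finitely many path weights. Concatenating paths gives
$$
L(x,z)\ge L(x,y)+L(y,z)\qquad(x\le y\le z). \tag{1}
$$

We write $o(N)$ for a random quantity which, divided by $N$, tends to $0$ both a.s. and in $L^1$. *A path that stays within a fixed nonrandom distance of $0$ or of $v_N$ has weight $o(N)$.* Indeed, the absolute value of its weight is at most a fixed finite sum of terms $|w(z)|$ and $|w(v_N+z)|$. These have constant mean, and the Borel–Cantelli lemma applies because
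$$
\sum_{N\ge1}\mathbb P\big(|w(v_N+z)|>\varepsilon N\big)\le \mathbb E|w(0)|/\varepsilon .
$$

### Step 1. A stationary line

Let $U$ be uniform on $[0,1)$ and independent of $w$. Writing $\{\cdot\}$ for the fractional part, define
$$
u_n=(n,\lfloor cn+U\rfloor)\quad(n\in\mathbb Z),\qquad
T(w,U)=\big(w(u_1+\cdot),\,\{c+U\}\big).
$$
The map $T$ is invertible. It preserves the law of $(w,U)$, since the rotation preserves the law of $U$ and, given $U$, the translation preserves the law of $w$. We have $u_0=0$ and $u_1+u_n\circ T=u_{n+1}$. Hence, for $z\in\mathbb Z^2$ and integers $s\le t$,
$$
L(z+u_s,z+u_t)\circ T=L(z+u_{s+1},z+u_{t+1}). \tag{2}
$$

Put $a_n=\mathbb EL(0,u_n)$. There are at most $2^\ell$ paths of length $\ell$ from $0$, so Jensen's inequality, applied given $U$, yields $a_n\le n(1+c)\log(2G)$. By (1), (2) and Kingman's theorem, there is a $T$-invariant random variable $\Lambda$ with
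$$
L(0,u_N)=N\Lambda+o(N),\qquad
f_c:=\mathbb E\Lambda=\lim_n\frac{a_n}n=\sup_n\frac{a_n}n. \tag{3}
$$

### Step 2. The upper bound

Choose $K\ge k$ such that all $x_i,y_i$ lie in $[-K,K]^2$, and set $r=\lceil 5K\max(1,1/c)\rceil$. Both coordinates of $r(1,c)$ are at least $5K$, while $u_n$ and $v_n$ lie within distance $1$ of $n(1,c)$. Therefore $u_{-r}\le x_i$ and $y_i+v_N\le u_{N+r}$.

Drop the disjointness constraint. Then extend the $i$th path back to $u_{-r}$ and forward to $u_{N+r}$, using two pieces that go east and then north. These pieces have bounded length, so
$$
\begin{aligned}
L(\mathbf x,\mathbf y+v_N)&\le\sum_{i=1}^k L(x_i,y_i+v_N)\\
&\le k\,L(u_{-r},u_{N+r})+o(N)=Nk\Lambda+o(N).
\end{aligned} \tag{4}
$$
The last equality uses (2), (3) and the invariance of $\Lambda$.

### Step 3. The lower bound

Fix an integer $m\ge1$. Let $N\ge(2r+1)m$, and put $J=\lfloor N/m\rfloor-r$. Define the checkpoints
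$$
p_{i,j}=u_{jm}+i\,d,\qquad d=(-m-1,\;m+1),\qquad 1\le i\le k,\quad r\le j\le J.
$$
The point $p_{i,j}$ is within distance $1+k(m+1)\le 3mK$ of $jm(1,c)$. Since both coordinates of $rm(1,c)$ are at least $5mK$, we have $x_i\le p_{i,r}$ and $p_{i,J}\le y_i+v_N$.

Let the $i$th path consist of:

* an *initial piece*, going east and then north from $x_i$ to $p_{i,r}$;
* an arbitrary *middle piece* from $p_{i,j}$ to $p_{i,j+1}$, for each $r\le j<J$;
* a *final piece*, going north and then east from $p_{i,J}$ to $y_i+v_N$.

*These $k$ paths are always disjoint.* For each $j$, the checkpoints $p_{1,j},\dots,p_{k,j}$ have the same coordinate sum, and this sum strictly increases along a path. So if paths $i<l$ meet, they meet in corresponding pieces. Each case is impossible.

* *Middle pieces.* The $j$th middle piece of path $i$ uses only the columns $jm-i(m+1)+\{0,\dots,m\}$. These sets are disjoint for different $i$.
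* *Initial pieces.* Every vertex of piece $i$ is in the row of $x_i$ or the column of $p_{i,r}$. All of piece $l$ lies strictly north of that row and strictly west of that column.
* *Final pieces.* Every vertex of piece $l$ is in the column of $p_{l,J}$ or the row of $y_l+v_N$. All of piece $i$ lies strictly east of that column and strictly south of that row.

The initial and final pieces have bounded length, hence weight $o(N)$. The sum over the middle pieces factorises. Put
$$
B=\sum_{i=1}^kL(i\,d,\;i\,d+u_m),\qquad\text{so that}\quad \mathbb EB=ka_m .
$$
By (2), $\sum_iL(p_{i,j},p_{i,j+1})=B\circ T^{jm}$. Since $J/N\to1/m$, Birkhoff's theorem for $T^m$ gives a random variable $\Lambda_m$ of mean $ka_m/m$ such that
$$
L(\mathbf x,\mathbf y+v_N)\ge\sum_{j=r}^{J-1}B\circ T^{jm}+o(N)=N\Lambda_m+o(N). \tag{5}
$$

### Step 4. The bounds meet

By (4) and (5), $\Lambda_m\le k\Lambda$ a.s., and
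$$
\Delta_N:=\Big|\frac1NL(\mathbf x,\mathbf y+v_N)-k\Lambda\Big|
\le k\Lambda-\Lambda_m+\frac{o(N)}N .
$$
Hence both $\mathbb E\limsup_N\Delta_N$ and $\limsup_N\mathbb E\Delta_N$ are at most $k(f_c-a_m/m)$. This tends to $0$ as $m\to\infty$, by (3). So $\Delta_N\to0$ a.s. and in $L^1$.

Finally, the case $k=1$, $x_1=y_1=z$ shows that $\Lambda=\lim_N L(z,z+v_N)/N$ a.s., for every $z\in\mathbb Z^2$. Thus $\Lambda$ is a.s. a translation-invariant function of $w$ alone. An i.i.d. field is ergodic, so $\Lambda=f_c$ a.s. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1. Other environments

Independence and the exponential moment were used only to bound $a_n/n$ and to ensure ergodicity. Theorem 1 therefore holds for every translation-invariant ergodic field with $\mathbb E|w(0)|<\infty$ and $\sup_n a_n/n<\infty$. The same proof covers last passage percolation, where $\log\sum\exp$ is replaced by $\max$.

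### 3.2. A growing number of paths

**Corollary 2.** *Under* (H) *there is a constant $C$, depending only on $c$ and the law of $w(0)$, with the following property. For rising $k$-tuples $\mathbf x,\mathbf y$ in $[-K,K]^2$ with $K\ge k$, and for all integers $m\ge1$ and $N\ge CmK$,*
$$
\frac{a_m}m-\frac{CmK}N\;\le\;\frac{\mathbb EL(\mathbf x,\mathbf y+v_N)}{kN}\;\le\; f_c+\frac{CK}N .
$$

*Proof.* We have $r=O(K)$. The $2k$ extensions in Step 2 have length $O(K)$, and the $2k$ initial and final pieces in Step 3 have length $O(mK)$. All of them are determined by $U$, so they are independent of $w$. Taking expectations in those two steps gives
$$
k\big(\lfloor N/m\rfloor-2r\big)a_m-O(kmK)
\le\mathbb EL(\mathbf x,\mathbf y+v_N)\le k\,a_{N+2r}+O(kK).
$$
Now use $a_1\le a_n/n\le f_c$. ∎

In particular, the mean free energy per path tends to $f_c$ whenever $K=o(N)$.

Next take $K=k=\lfloor\alpha N\rfloor$, $x_i=(1,i)$ and $y_i=(0,i-k)$. This describes $k$ paths joining opposite corners of an $N\times\lfloor cN\rfloor$ rectangle. As in [JO], let $R^-(\alpha)$ and $R^+(\alpha)$ be the lower and upper limits of $N^{-2}\,\mathbb EL(\mathbf x,\mathbf y+v_N)$. For $0<\alpha\le1/(Cm)$, Corollary 2 gives
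$$
\frac{a_m}m-Cm\alpha\le\frac{R^-(\alpha)}\alpha\le\frac{R^+(\alpha)}\alpha\le f_c+C\alpha .
$$
Letting $\alpha\downarrow0$ and then $m\to\infty$ yields
$$
\lim_{\alpha\downarrow0}\frac{R^\pm(\alpha)}\alpha=f_c .
$$
This proves the derivative assertion of [JO, Conjecture 2.9]. We do not address its other assertion, that $R^-=R^+$.

### 3.3. The supremum formula

Theorem 2.1 of [JO] also equates the limit with $\sup_{N\ge1}\mathbb EL(\mathbf x,\mathbf y+v_N)/N$. For arbitrary endpoints this is false. Take $w\equiv0$, $k=c=1$, $x_1=(0,0)$ and $y_1=(1,1)$. The term $N=1$ equals $\log6$, whereas the limit is $\log4$.

The formula holds when $\mathbf y=\mathbf x$ and the rounding of $cN$ is accounted for. With $\mu=\mathbb Ew(0)$, every rising $\mathbf x$ satisfies
$$
kf_c=\sup_{N\ge1}\frac{\mathbb EL(\mathbf x,\mathbf x+v_N)+k\mu\{cN\}}N .
$$
To see this, note that $u_N=v_N+(0,1)$ with probability $\{cN\}$, and $u_N=v_N$ otherwise. So (1) gives $a_N\ge\mathbb EL(0,v_N)+\mu\{cN\}$. Dropping disjointness, the numerator above is therefore at most $ka_N\le Nkf_c$. By Theorem 1, the ratio tends to $kf_c$, which proves the formula.
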